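# Exact optical-to-mechanical transfer of arbitrary waveforms in the unresolved sideband regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne feedback can write a quantum state of light onto a mechanical resonator without resolving its sidebands. Present continuous protocols are approximate. They accept one narrowband mode, and they add mode-mismatch noise that grows with pump power and caps the fidelity. Here we remove this noise exactly. A closed-form pump correction turns position measurement and force feedback into an ideal beam-splitter interaction, with no rotating wave approximation on the optomechanical coupling. Any waveform can then be captured, including pulses shorter than a mechanical period, with optimal scaling of the pump power. We also solve the problem of finite detection efficiency $\eta$. When mechanical decoherence is negligible, every bounded pulse can be stored, up to a known squeezing, with $(\eta^{-1/2}-1)/2$ added quanta. No adaptive homodyne protocol adds less.

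---

Mechanical resonators can link travelling light to quantum processors, sensors and memories. The usual way to load them is a red-detuned pump, which requires a cavity decay rate $\kappa$ below the mechanical frequency $\Omega$. Many low-frequency and levitated resonators are far from this regime.

Navarathna, Bennett and Bowen showed that feedback offers a continuous alternative for $\kappa\gg\Omega$ [1]. Radiation pressure delivers one optical quadrature, and a measurement delivers the other. Their protocol has three limitations.

- Position and momentum receive different optical modes. For their parameters, this mismatch caps the fidelity at 0.98, 0.93 and 0.82 for coherent, single-photon and cat states.
- The captured mode is fixed by the feedback-broadened resonance.
- Inefficient detection adds $(1-\eta)/4\eta$ quanta.

The recent extension to microwave transduction by Foreman, Slim and Bowen avoids the mismatch by keeping the transfer rate far below $\Omega$ [2]. Other approaches use short quantum nondemolition pulses [3,4], outcome-dependent state preparation [5], continuous teleportation with resolved sidebands [6], or an intracavity parametric drive [7].

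Here we overcome all three limitations by modulating the pump and the local oscillator. We derive an exact operator identity for the feedback loop and use it to construct two protocols. The first is explicit and captures any waveform without mismatch or squeezing. The second attains the smallest noise permitted by inefficient detection. We prove lower bounds on the pump power and on the noise, and show that the mismatch can also be removed at any finite $\kappa$.

Several ingredients have precedents. Shaping a beam-splitter coupling to absorb a wave packet is standard [8]. Our identity uses a dynamical invariant of the kind employed in shortcuts to adiabaticity [9], and our pump correction resembles derivative-based qubit control [10]. Tuning the homodyne angle is known to improve stationary cooling [11], and ideal monitoring is known to give nearly pure conditional states outside the resolved sideband regime [12]. The new step is an exact, deterministic input–output map for a prescribed optical mode.

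We use the linearized model of Ref. [1], with an overcoupled cavity that is adiabatically eliminated. Let $a(t)$ be the input field and $\theta(t)$ the local oscillator phase. Define $X+iY=\sqrt2\,e^{-i\theta}a$, so that $[X(t),Y(t')]=i\delta(t-t')$. The pump has real quadratures $k(t)$ and $\ell(t)$ in this frame. They satisfy $k^2+\ell^2=4\Gamma C$, where $\Gamma$ is the mechanical decay rate and $C$ the cooperativity. The equations of motion and the rescaled photocurrent are

$$
\begin{aligned}
\dot Q&=\Omega P-\tfrac{\Gamma}{2}Q+\sqrt\Gamma\,Q_{\rm in},\\
\dot P&=-\Omega Q-\tfrac{\Gamma}{2}P+\sqrt\Gamma\,P_{\rm in}-kX-\ell Y+F,\\
I&=kQ-Y+sY_{\rm v},\qquad s^2=(1-\eta)/\eta .
\end{aligned}\tag{1}
$$

Here $F$ is the feedback force and $Y_{\rm v}$ is the vacuum admitted by detection loss. The bath has occupancy $n_{\rm th}$, and $b=(Q+iP)/\sqrt2$. The signal occupies the mode $a_u=\int u^*a\,dt$, and all other optical modes are in vacuum. Reference [1] treats constant $k$ and $\theta$, with $\ell=0$.

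Rather than solving for $Q$ and $P$, we look for a combination of them that is driven by a single optical mode. Choose $\mu>0$, and let the complex function $v(t)$ solve

$$
\ddot v+\Omega\left(\Omega+k\ell-i\mu k^2\right)v=0. \tag{2}
$$

Define

$$
L=\frac{i}{\sqrt2}\Big(vP-\frac{\dot v}{\Omega}Q\Big),\qquad h=\frac{v(\mu k+i\ell)}{\sqrt2},\tag{3}
$$

and define $L_{\rm in}$ in the same way from $Q_{\rm in}$ and $P_{\rm in}$. The commutator $E=[L,L^\dagger]={\rm Im}(v^*\dot v)/\Omega$ obeys $\dot E=\mu k^2|v|^2$. Equations (1) and (2) give

$$
\dot L+\tfrac\Gamma2L=\tfrac{i}{\sqrt2}\,v\big[(\ell-i\mu k)kQ-kX-\ell Y+F\big]+\sqrt\Gamma L_{\rm in}.
$$

We now substitute $kQ=I+Y-sY_{\rm v}$. The terms containing $I$ and $F$ are known to the controller, which collects them in one classical complex variable,

$$
\dot z+\tfrac\Gamma2z=hI+\tfrac{i}{\sqrt2}vF,\tag{4}
$$

starting from $z=0$. What remains is the exact identity

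$$
\Big(\frac{d}{dt}+\frac\Gamma2\Big)(L-z)=-\frac{ikv}{\sqrt2}(X+i\mu Y)-shY_{\rm v}+\sqrt\Gamma L_{\rm in}.\tag{5}
$$

Equation (5) holds for any causal feedback. The only task of the force is therefore to bring $z$ to zero by the final time $T$. If the pump is off after $T_0$, a real force can do this whenever $T-T_0$ exceeds the loop delay (Supplemental Material, Section I). We assume from now on that $z(T)=0$.

The first protocol follows from an explicit solution of Eq. (2) with $\mu=1$. For any real, continuous, piecewise smooth function $g(t)$, set

$$
\boxed{\;k=g,\qquad \ell=-\frac{1}{\Omega}\Big(\dot g+\frac{g^3}{4}\Big).\;}\tag{6}
$$

Take $v=\sqrt E\,e^{i\Omega(t-T)}$ with $E=\exp(-\int_t^Tg^2dt')$. Then $\dot v/v=i\Omega+g^2/2$, and

$$
\ddot v/v=-\Omega^2+i\Omega g^2+g\dot g+g^4/4,
$$

which is Eq. (2). In this case $L=vB$, where

$$
B=\frac{Q+i(P-cQ)}{\sqrt2},\qquad c=\frac{g^2}{2\Omega}.
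$$

This is an annihilation operator, and it equals $b$ whenever $g=0$. In terms of $\tilde B=B-z/v$, Eq. (5) becomes

$$
\dot{\tilde B}=-\Big(i\Omega+\frac{g^2+\Gamma}{2}\Big)\tilde B-ig\,e^{-i\theta}a-\frac{s(g+i\ell)}{\sqrt2}Y_{\rm v}+\sqrt\Gamma B_{\rm in}.\tag{7}
$$

This is the Langevin equation of an ideal beam-splitter coupling at rate $g^2(t)$. It contains neither $\tilde B^\dagger$ nor $a^\dagger$, whatever the value of $g^2/\Omega$. For constant $g$, the correction $\ell$ is just a fixed offset of the homodyne angle.

Now let $u=u_0e^{i\psi}$ be a normalized waveform supported in $[0,T_0]$, with $u_0$ real, continuous and piecewise smooth. Such waveforms are dense among all temporal modes. For any $0<\epsilon<1$, choose

$$
\begin{aligned}
E(t)&=\epsilon+\tau\int_0^tu_0^2\,e^{\Gamma(T-t')}dt',\\
g&=\sqrt{\tau/E}\;u_0\,e^{\Gamma(T-t)/2},\qquad \theta=\psi+\Omega(t-T)-\pi/2 .
\end{aligned}\tag{8}
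$$

The constant $\tau\ge(1-\epsilon)e^{-\Gamma T}$ is fixed by $E(T)=1$. Since $\dot E=g^2E$, this agrees with the earlier definition of $E$. Integrating Eq. (5) gives our first main result,

$$
b(T)=\sqrt\tau\,a_u+d ,\tag{9}
$$

where *the noise operator $d$ contains no part of the optical input field*. For initial occupancy $n_0$, the number of added phonons is exactly (Section II)

$$
\langle d^\dagger d\rangle=\epsilon n_0e^{-\Gamma T}+\int_0^T\! e^{-\Gamma(T-t)}E\left[\frac{1-\eta}{4\eta}(g^2+\ell^2)+\Gamma n_{\rm th}+\Gamma\big(n_{\rm th}+\tfrac12\big)\frac{g^4}{8\Omega^2}\right]dt.\tag{10}
$$

There is no mismatch term. For $\eta=1$ and $\Gamma=0$,

$$
b(T)=\sqrt{1-\epsilon}\;a_u+\sqrt\epsilon\,e^{-i\Omega T}b(0).\tag{11}
$$

The fidelity therefore tends to one as $\epsilon\to0$, for every input state and every value of $\Omega T$. No precooling is required.

To compare with Ref. [1], we take its parameters: $\Omega/2\pi=1$ MHz, $\Gamma/2\pi=1$ Hz, a 30 mK bath and $\eta=1$. We hold $g^2=\Omega$ for $t<0$, then ramp it to zero and finish the feedback within half a period. The pump needs only $C\Gamma<\Omega/3$, far below the linewidth $\kappa=100\,\Omega$ used there. Section II gives the following analytic bounds, which include thermal noise.

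| Input state | Maximum fidelity in Ref. [1] | This protocol |
|---|---|---|
| Coherent (amplitude up to 2) | 0.98 | $>0.996$ |
| Single photon | 0.93 | $>0.990$ |
| Even cat, $\alpha=2$ | 0.82 | $>0.970$ |

Speed has a cost in pump power. Take $\Gamma=0$ and $\eta=1$, and let $W$ be the peak value of $k^2+\ell^2$. If a fixed pulse shape is compressed at fixed $\epsilon$, then $g\propto T^{-1/2}$, and Eq. (6) gives $W=O(T^{-1}+\Omega^{-2}T^{-3})$. This scaling is optimal. Consider any protocol described by Eq. (1), adaptive or not, that starts from a thermal state with $n_0\ge3/2$. If it transfers the vacuum with both final quadrature variances at most 1, then (Section IV)

$$
W\ge\max\left\{\frac1{4T},\ \frac{3}{4\Omega^2T^3}\right\}.\tag{12}
$$

We next turn to inefficient detection. Equation (10) reproduces the noise $(1-\eta)/4\eta$ for slow pulses, and shows that $\ell$ adds to it for fast ones. Both contributions can be reduced by setting $\ell=0$, choosing $\mu=\sqrt\eta$, and shaping $k$ using Eq. (2). This gives our second main result, proved in Sections III and IV.

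*Let $\Gamma=0$ and $0<\eta<1$. For every bounded waveform $u$ of finite duration there is a bounded pump, including a preparation stage before the pulse, such that*

$$
U^\dagger b(T)U=a_u+d,\qquad \langle d^\dagger d\rangle=N_*=\frac12\Big(\frac1{\sqrt\eta}-1\Big).\tag{13}
$$

*Here $U$ is a known Gaussian unitary, and $d$ is isotropic classical Gaussian noise independent of the signal. Corrections vanish exponentially with the length of the preparation stage. The coherent-state fidelity, after undoing $U$, is*

$$
\mathcal F_*=\frac{2\sqrt\eta}{1+\sqrt\eta}.\tag{14}
$$

*Conversely, let $\Gamma\ge0$, and let the resonator start in a thermal state with $n_0,n_{\rm th}\ge N_*$. Then no protocol described by Eq. (1) exceeds $\mathcal F_*$. This holds even if $k$, $\ell$, $\theta$, $F$ and a final mechanical unitary depend arbitrarily on the past photocurrent.*

The value $N_*$ is familiar as the efficiency limit of stationary feedback cooling [13]. Equation (13) shows that it is also attained by a unit-gain channel, for every waveform and at every speed. It is strictly below $(1-\eta)/4\eta$, and diverges as $\eta^{-1/2}$ rather than $\eta^{-1}$. The efficiency needed to pass the classical fidelity of $1/2$ falls from $1/5$ to $1/9$. That needed to pass the no-cloning value of $2/3$ falls from $1/3$ to $1/4$. The unitary $U$ does not affect stored entanglement or Wigner negativity, and it can be dispensed with in the limit of slow pulses (Section III).

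The results for arbitrary waveforms assume, as does Ref. [1], that $\kappa$ exceeds all other rates and that light is lost only in detection. The removal of mismatch does not depend on the first assumption. In Section V we keep the cavity dynamics, set $\Gamma=0$, and consider a constant resonant pump that is switched off at $t=0$. For any $\kappa$ and any $k\neq0$, the mode

$$
u^*\propto e^{\lambda_1t}-e^{\lambda_2t}\quad(t<0),\qquad(\lambda_j^2+\Omega^2)\Big(1-\frac{4\lambda_j^2}{\kappa^2}\Big)=i\Omega k^2,\quad {\rm Re}\,\lambda_j>0,\tag{15}
$$

is stored with unit gain, up to a known squeezing, once the cavity has emptied. The only added noise is $(1-\eta)/4\eta$ detection quanta. We have not solved the problem of an arbitrary waveform at finite $\kappa$, nor found the optimum with thermal noise and inefficiency both present.

In conclusion, mode mismatch is not an intrinsic limit of feedback-based state transfer. A shaped pump gives a sideband-unresolved device an exact beam-splitter response, with a bandwidth that may exceed the mechanical frequency. The pump can thus be matched to the waveform of a given quantum source. For a resonator with negligible decoherence, the best coherent-state fidelity is then set by the detection efficiency alone.

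## References

[1] A. Navarathna, J. S. Bennett and W. P. Bowen, Phys. Rev. Lett. **130**, 263603 (2023).

[2] M. P. Foreman, J. J. Slim and W. P. Bowen, arXiv:2512.05457.

[3] B. Julsgaard *et al.*, Nature **432**, 482 (2004).

[4] J. S. Bennett *et al.*, New J. Phys. **18**, 053030 (2016).

[5] F. Khalili *et al.*, Phys. Rev. Lett. **105**, 070403 (2010).

[6] S. G. Hofer, D. V. Vasilyev, M. Aspelmeyer and K. Hammerer, Phys. Rev. Lett. **111**, 170404 (2013).

[7] H.-K. Lau and A. A. Clerk, Phys. Rev. Lett. **124**, 103602 (2020).

[8] J. I. Cirac, P. Zoller, H. J. Kimble and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997); A. H. Kiilerich and K. Mølmer, Phys. Rev. Lett. **123**, 123604 (2019).

[9] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969); X. Chen *et al.*, Phys. Rev. Lett. **104**, 063002 (2010).

[10] F. Motzoi *et al.*, Phys. Rev. Lett. **103**, 110501 (2009); L. S. Theis *et al.*, arXiv:1809.04919.

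[11] H. Habibi, E. Zeuthen, M. Ghanaatshoar and K. Hammerer, arXiv:1604.05097; F. W. Isaksen and U. L. Andersen, arXiv:2207.07785.

[12] H. Miao, S. Danilishin, H. Müller-Ebhardt and Y. Chen, arXiv:1003.4048.

[13] A. C. Doherty and K. Jacobs, Phys. Rev. A **60**, 2700 (1999); H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010), Ch. 6.

[14] A. Gilchrist, N. K. Langford and M. A. Nielsen, Phys. Rev. A **71**, 062310 (2005).

[15] A. Douady and C. J. Earle, Acta Math. **157**, 23 (1986).

---

# Supplemental Material

## I. Feedback force

While the pump is on, any causal force may be used, for example cold damping to limit the excursions of the resonator. Equation (4) records its effect. After $T_0$ we have $h=0$, so no further photocurrent is needed.

Let $t_d<T-T_0$ be the loop delay, and let $z_0$ be the value that $z(T)$ would take with no force after $T_0+t_d$. The controller knows $z_0$ by that time. On $[T_0+t_d,T]$ it applies

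$$
F=c_1\,{\rm Re}\,v+c_2\,{\rm Im}\,v,\qquad \int_{T_0+t_d}^Te^{-\Gamma(T-t)/2}\,vF\,dt=i\sqrt2\,z_0 .\tag{S1}
$$

The Wronskian of ${\rm Re}\,v$ and ${\rm Im}\,v$ is $\Omega E=\Omega$ on this interval, so the two functions are linearly independent. Their weighted Gram matrix is invertible, and Eq. (S1) has a unique real solution $(c_1,c_2)$. Equation (4) then gives $z(T)=0$.

## II. Added noise and fidelity

With the choices in Eq. (8), $-igv\,e^{-i\theta}e^{-\Gamma(T-t)/2}=\sqrt\tau\,u^*$. Since $g(0)=g(T)=0$, integrating Eq. (5) gives Eq. (9) with

$$
d=\sqrt\epsilon\,e^{-(i\Omega+\Gamma/2)T}b(0)+\int_0^Te^{-\Gamma(T-t)/2}\big(\sqrt\Gamma\,vB_{\rm in}-shY_{\rm v}\big)dt .\tag{S2}
$$

The three sources are independent. We have $|h|^2=E(g^2+\ell^2)/2$, and $Y_{\rm v}$ has white-noise strength $1/2$. The strength of $\langle B_{\rm in}^\dagger B_{\rm in}\rangle$ is $n_{\rm th}+c^2(n_{\rm th}+\frac12)/2$. Adding the contributions gives Eq. (10).

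For the example, let $g=\sqrt\Omega$ for $t<0$. Let it fall linearly to zero at $T_0=2/\Omega$, and take $T=\pi/\Omega$. During the ramp $|\ell|\le\sqrt\Omega/2$, and before it $|\ell|=\sqrt\Omega/4$, so $4\Gamma C\le5\Omega/4$. The integrals now start at $-\infty$, with $\epsilon=0$, and the captured envelope is $u_0\propto g\sqrt E\,e^{\Gamma t/2}$. Using $E\le1$, $\dot E=g^2E$ and $c\le1/2$,

$$
\int E\,dt\le\frac{1+\pi}{\Omega},\qquad\int Ec\,dt=\frac1{2\Omega},\qquad\int Ec^2dt\le\frac1{4\Omega}.\tag{S3}
$$

Integration by parts gives $1-\tau=\Gamma\int e^{-\Gamma(T-t)}E\,dt$. Hence $\ln(1/\tau)<4.2\times10^{-6}$.

The quadrature covariance of $B_{\rm in}$ is

$$
\big(n_{\rm th}+\tfrac12\big)\begin{pmatrix}1&-c\\-c&1+c^2\end{pmatrix}.
$$

The eigenvalues of the matrix lie between $(1+c+c^2)^{-1}$ and $1+c+c^2$. The bath has $625<n_{\rm th}+\frac12<626$. The covariance of $d$ therefore lies between $(1-\tau)/2$ and $\sigma$ times the identity, where

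$$
\sigma=626\,\frac\Gamma\Omega\Big(\pi+\frac74\Big)<3.07\times10^{-3}.\tag{S4}
$$

The channel is thus pure loss with transmission $\tau$, followed by a classical random displacement with covariance at most $\sigma$.

Consider a pure input with mean photon number $\bar n$ and quadrature variances $V_Q$ and $V_P$. The no-loss Kraus operator and Jensen's inequality show that loss alone has fidelity at least $\langle\tau^{\hat n/2}\rangle^2\ge\tau^{\bar n}\ge1-\bar n\ln(1/\tau)$. For Hermitian $G$ we have $|\langle e^{iG}\rangle|^2\ge1-{\rm Var}\,G$, so the displacement alone has fidelity at least $1-\sigma(V_Q+V_P)$. The quantity $\sqrt{1-\mathcal F}$ is a metric and contracts under channels [14]. Therefore

$$
\sqrt{1-\mathcal F}\le\sqrt{\sigma(V_Q+V_P)}+\sqrt{\bar n\ln(1/\tau)}.\tag{S5}
$$

For the three states in the table, $(V_Q+V_P,\bar n)$ is bounded by $(1,4)$, $(3,1)$ and $(9,4)$. The infidelities are then below $0.0036$, $0.0097$ and $0.0291$.

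## III. Optimal protocol for inefficient detection

Set $\Gamma=\ell=0$ and $\mu=e^{-2r}=\sqrt\eta$. Write $g=\sqrt\mu\,k$, $w^*=-igv$ and $\tilde a=e^{-i\theta}a$. Then

$$
\ddot v+\Omega^2v=i\Omega g^2v,\qquad\dot E=|w|^2 .\tag{S6}
$$

Suppose that $v$ and $\dot v$ decay exponentially as $t\to-\infty$, and that $E(T)=1$. For an initial state of finite energy, the initial value of $L$ then vanishes in mean square as the starting time recedes. Equation (5) gives

$$
L(T)=\int w^*\Big[\tilde a\cosh r+\tilde a^\dagger\sinh r-is\sqrt{\mu/2}\;Y_{\rm v}\Big]dt,\qquad\int|w|^2dt=1.\tag{S7}
$$

The operator $L(T)$ is linear in $Q(T)$ and $P(T)$, with $[L,L^\dagger]=1$. It therefore equals $U^\dagger b(T)U$ for a Gaussian unitary $U$ determined by $v(T)$ and $\dot v(T)$.

Below we construct a solution with the three properties

$$
E(0)=\epsilon:=\tanh^2r,\qquad |w|=\frac{|u|}{\cosh r}\ \ \text{for }t\ge0,\qquad\int|u|^2\frac{v}{v^*}\,dt=0.\tag{S8}
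$$

The first two give $E(T)=1$. During the pulse we choose $\theta$ so that $ue^{-i\theta}=w\cosh r$. The $t\ge0$ part of the first term in Eq. (S7) is then exactly $a_u$.

The remainder $d=L(T)-a_u$ commutes with $a_u^\dagger$. Its commutator with $a_u$ is proportional to the integral in Eq. (S8), and so also vanishes. Hence $d$ involves only vacuum modes orthogonal to the signal, and $[d,d^\dagger]=0$. Its moments equal those of $L(T)$ for vacuum input:

$$
\langle d^\dagger d\rangle=\sinh^2r+\frac{s^2\mu}{4},\qquad\langle d^2\rangle=\Big(\sinh r\cosh r-\frac{s^2\mu}{4}\Big)\int w^{*2}dt .\tag{S9}
$$

For $\mu^2=\eta$, both $s^2\mu/4$ and $\sinh r\cosh r$ equal $(\mu^{-1}-\mu)/4$. Thus $\langle d^2\rangle=0$ and $\langle d^\dagger d\rangle=(\mu^{-1}-1)/2=N_*$. The coherent-state fidelity is $1/(1+N_*)$, which is Eq. (14). It remains to establish Eq. (S8).

*Pump during the pulse.* Define $v_\pm$ by

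$$
v=v_+e^{i\Omega t}+v_-e^{-i\Omega t},\qquad \dot v=i\Omega\big(v_+e^{i\Omega t}-v_-e^{-i\Omega t}\big).
$$

With $g=|w|/|v|$ and $|w|$ prescribed by Eq. (S8), Eq. (S6) becomes

$$
\dot v_\pm=\pm\frac{|w|^2}{2v^*}e^{\mp i\Omega t},\qquad E=|v_+|^2-|v_-|^2 .\tag{S10}
$$

Start from $v_-(0)=\zeta\in\mathbb C$ and $v_+(0)=\sqrt{\epsilon+|\zeta|^2}$, and put $S=|v_+|+|v_-|$. Since $|v|\ge E/S$,

$$
|\dot v_\pm|\le\frac{S\dot E}{2E},\qquad\text{and so}\qquad\epsilon S(0)\le S(t)\le\frac{S(0)}{\epsilon}.\tag{S11}
$$

The solution therefore exists on $[0,T_0]$ and depends continuously on $\zeta$. It keeps $v$ away from zero, so $g$ is bounded.

*Choice of initial condition.* We need a zero of the continuous function $\Phi(\zeta)=\int|u|^2(v/v^*)\,dt$. We use a winding argument similar to that for the conformal barycentre [15].

Take any sequence $\zeta_n=R_ne^{i\chi_n}$ with $R_n\to\infty$ and $\chi_n\to\chi$. By Eq. (S11), the functions $v_\pm/R_n$ are uniformly bounded and uniformly Lipschitz. A subsequence therefore converges uniformly to limits $f_\pm$, with $|f_+|+|f_-|\ge2\epsilon$. Both $v/R_n$ and $\dot v/R_n$ converge uniformly along it. The limit $f$ of $v/R_n$ is thus continuously differentiable, and

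$$
|f|^2+|\dot f|^2/\Omega^2=2\big(|f_+|^2+|f_-|^2\big)>0 .
$$

The zeros of $f$ are simple, so there are finitely many in $[0,T_0]$. At every other time, Eq. (S10) gives $|\dot v_\pm|/R_n=O(R_n^{-2})$. By bounded convergence $f_\pm$ are constant, with $f_+=1$ and $f_-=e^{i\chi}$.

It follows that $f=2e^{i\chi/2}\cos(\Omega t-\chi/2)$, so $v/v^*\to e^{i\chi}$ almost everywhere and $\Phi(\zeta_n)\to e^{i\chi}$ along the subsequence. Since the sequence was arbitrary, $\Phi(Re^{i\chi})\to e^{i\chi}$ uniformly in $\chi$. On a large circle $\Phi$ has winding number one, so it vanishes at some point inside.

*Preparation stage.* We must extend this solution to $t<0$ so that it decays in the past. Equation (S6) is linear for a given $g$. It therefore suffices to match the ratio

$$
\xi=\frac{i\Omega v-\dot v}{i\Omega v+\dot v}=\frac{v_-}{v_+}e^{-2i\Omega t},\qquad|\xi(0)|<1 .
$$

A constant pump $g_0$ has the solution $v\propto e^{\lambda t}$, where $\lambda^2=-\Omega^2+i\Omega g_0^2$ and ${\rm Re}\,\lambda,\ {\rm Im}\,\lambda>0$. As $g_0$ increases from $0$ to $\infty$, the modulus $|\xi|=|i\Omega-\lambda|/|i\Omega+\lambda|$ passes continuously from 0 to 1. With the pump off, $\xi$ rotates at the rate $2\Omega$. A constant pump followed by a dark interval shorter than $\pi/\Omega$ therefore reaches any $\xi(0)\ne0$ in the unit disc.

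If $\xi(0)=0$, first continue backwards for a short time with a nonzero constant pump. Since $\dot v_-\neq0$, this gives $0<|\xi|<1$, and the preceding construction applies. This completes the proof of Eq. (13).

*Slow pulses.* One may instead use $k=g/\sqrt\mu$, $\ell=-\sqrt\mu\,(\dot g+g^3/4)/\Omega$ and $v=\sqrt E\,e^{i\Omega(t-T)}$. These solve Eq. (2) and give $L(T)=b(T)$. For a smooth envelope, take a smooth $g$ that is constant in the distant past and satisfies the first two conditions of Eq. (S8). As $\Omega\to\infty$ with the envelope fixed, $\ell\to0$, and the integral in Eq. (S8) vanishes by the Riemann–Lebesgue lemma. The limit $N_*$ is then approached with no output squeezing.

## IV. Fidelity and speed limits

For coherent input light and a Gaussian initial state, the mechanical state conditioned on the photocurrent is Gaussian [13]. This remains true for bounded controls that depend on the past record. The force and the input amplitude enter only the equation for its mean. Along each record, its covariance matrix obeys the Kalman equation

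$$
\dot V=AV+VA^{\mathsf T}-\Gamma V+\Gamma\big(n_{\rm th}+\tfrac12\big)\mathbb 1+\frac{k^2+\ell^2}{2}e_2e_2^{\mathsf T}-2\eta KK^{\mathsf T},\tag{S12}
$$

with

$$
A=\begin{pmatrix}0&\Omega\\-\Omega&0\end{pmatrix},\qquad K=kVe_1+\frac\ell2e_2 .
$$

Here $e_1$ and $e_2$ are the position and momentum unit vectors. The photocurrent noise has strength $1/(2\eta)$, and $\ell/2$ is its correlation with the force noise.

*Fidelity.* Let $\Delta=\det V$. We have $\dot\Delta={\rm tr}(\Delta V^{-1}\dot V)$ and $\Delta K^{\mathsf T}V^{-1}K=V_{QQ}(k^2\Delta+\ell^2/4)$. Therefore

$$
\dot\Delta=\frac{V_{QQ}}2\Big[k^2(1-4\eta\Delta)+(1-\eta)\ell^2\Big]+\Gamma\Big[\big(n_{\rm th}+\tfrac12\big){\rm tr}\,V-2\Delta\Big].\tag{S13}
$$

Suppose that $\sqrt\Delta<1/(2\sqrt\eta)=N_*+\frac12$. The first bracket is then nonnegative. So is the second, because ${\rm tr}\,V\ge2\sqrt\Delta$ and $n_{\rm th}\ge N_*$. Since $\sqrt\Delta$ starts at or above $N_*+\frac12$, it can never fall below this value.

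The largest eigenvalue of a one-mode Gaussian state is $1/(\sqrt\Delta+\frac12)$. It bounds the overlap with every pure state, after any unitary. Averaging over records gives $\mathcal F\le1/(1+N_*)=\mathcal F_*$.

*Speed.* Set $\Gamma=0$ and $J=V^{-1}$. Let the unit vector $e(t)$ solve $\dot e=Ae$, and write $e_Q=e^{\mathsf T}e_1$ and $q=e^{\mathsf T}Je_2$. Equation (S12) and the Cauchy–Schwarz inequality give

$$
\frac{d}{dt}\big(e^{\mathsf T}Je\big)=2\eta\Big(ke_Q+\frac{\ell q}2\Big)^2-\frac{k^2+\ell^2}2q^2\le2(k^2+\ell^2)e_Q^2 .\tag{S14}
$$

Initially $e^{\mathsf T}Je=1/(n_0+\frac12)\le\frac12$. Choosing $e(T)=e_2$ gives $e_Q^2=\sin^2\Omega(T-t)\le\Omega^2(T-t)^2$, while choosing $e(T)=e_1$ gives $e_Q^2\le1$. On every record, therefore,

$$
\frac1{V_{PP}}\le J_{PP}\le\frac12+\frac23W\Omega^2T^3,\qquad\frac1{V_{QQ}}\le J_{QQ}\le\frac12+2WT .
$$

An unconditional variance is at least the average conditional variance. Requiring both unconditional variances to be at most 1 yields Eq. (12).

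## V. Finite cavity linewidth

Take $\Gamma=\ell=\theta=0$, and let $x$ and $y$ be the intracavity quadratures. With $k=4g_{\rm om}/\sqrt\kappa$, where $g_{\rm om}$ is the linearized coupling rate, the equations are $\dot Q=\Omega P$ and

$$
\begin{aligned}
\dot x&=-\tfrac\kappa2x+\sqrt\kappa X,&\dot y&=-\tfrac\kappa2y+\sqrt\kappa Y-\tfrac{\sqrt\kappa}2kQ,\\
\dot P&=-\Omega Q-\tfrac{\sqrt\kappa}2kx+F,&I&=Y-\sqrt\kappa\,y+sY_{\rm v}.
\end{aligned}\tag{S15}
$$

Let the functions $v$, $p$ and $m$ solve

$$
p-\frac2\kappa\dot p=kv=m+\frac2\kappa\dot m,\qquad\ddot v+\Omega^2v=\frac{i\Omega k}{2}(p+m).\tag{S16}
$$

Equation (S15) then gives

$$
\begin{aligned}
\frac{1}{\sqrt\kappa}\frac{d}{dt}(px)&=-\frac{\sqrt\kappa}2kvx+pX,\\
\frac1{\sqrt\kappa}\frac{d}{dt}\big[(p+m)y\big]&=m(I-sY_{\rm v})+pY-\frac k2(p+m)Q .
\end{aligned}
$$

Define $L$ by Eq. (3), and $z$ by Eq. (4) with $h=m/\sqrt2$. Set

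$$
M=L-\frac{i}{\sqrt{2\kappa}}\big[px+i(p+m)y\big].
$$

The terms in $Q$, $x$ and $y$ cancel in $\dot M$, leaving

$$
\frac{d}{dt}(M-z)=-ipa-shY_{\rm v}.\tag{S17}
$$

For constant $k$, exponential solutions of Eq. (S16) obey the quartic in Eq. (15). As a quadratic in $\lambda^2$, it has discriminant $(\Omega^2+\kappa^2/4)^2-i\Omega k^2\kappa^2\neq0$ and no real root. There are therefore two distinct roots $\lambda_{1,2}$ with positive real part.

For $t<0$, combine these two solutions so that $p\propto e^{\lambda_1t}-e^{\lambda_2t}$ and $\int|p|^2dt=1$. Then $p(0)=0$. For $t>0$, where $k=0$, the solution continues with $p=0$, $m=m(0)e^{-\kappa t/2}$ and $v$ oscillating freely.

By Eq. (S16), $m$ and $p$ are related by an all-pass filter, so $\int|m|^2dt=1$. The same equation gives

$$
\dot E=\frac{|p|^2+|m|^2}2+\frac1{2\kappa}\frac{d}{dt}\big(|m|^2-|p|^2\big).
$$

Hence $[L,L^\dagger]=1$ for $t>0$.

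Finally, stop recording at $T_0>0$ and cancel $z$ as in Section I. Since $M-L=my/\sqrt{2\kappa}$ at that time,

$$
L(T)=a_u-\frac{s}{\sqrt2}\int mY_{\rm v}\,dt+O\big(e^{-\kappa T_0/2}\big),\qquad u^*=-ip .\tag{S18}
$$

The noise term carries $s^2/4=(1-\eta)/4\eta$ quanta, as stated in the main text.
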